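# Ruled strips with diverging twisting: spectral type and sharp conditions for bound states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Tiedra de Aldecoa located the essential spectrum of the Dirichlet Laplacian on a ruled strip whose twisting velocity diverges, and asked for its spectral type. We prove that, apart from eigenvalues, it is absolutely continuous under a regularity condition that admits both very slow and very fast divergence. Without this condition it can be purely singular. We also determine exactly which cross-sections admit discrete eigenvalues. For the symmetric strip we find the critical growth rate of the twisting for infinitely many eigenvalues, together with eigenvalue asymptotics.

## 1. Introduction

Let $\theta:\mathbb R\to\mathbb R$ be locally Lipschitz, let $I$ be a bounded interval, and consider the strip
$$\{(s,t\cos\theta(s),t\sin\theta(s)):s\in\mathbb R,\ t\in I\}.$$
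After a reflection and a dilation we may assume that $I=(a,1)$ with $-1\le a<1$. Put $\beta=|\theta'|$ and $f=\sqrt{1+\beta^2t^2}$. The Dirichlet Laplacian $H$ acts in $L^2(\mathbb R\times I,f\,ds\,dt)$ and has the form
$$h[\Psi]=\iint\big(f^{-1}|\Psi_s|^2+f|\Psi_t|^2\big)\,ds\,dt .$$
Its form domain $\mathcal G$ is the closure of $C_c^\infty(\mathbb R\times I)$. Throughout we assume
$$\beta(s)\to\infty\quad\text{as }|s|\to\infty. \tag{D}$$

Let $L$ be the operator in $L^2(I,|t|\,dt)$ associated with the closure of $\ell[\phi]=\int|\phi'|^2|t|\,dt$ on $C_c^\infty(I\setminus\{0\})$. Its spectrum $\mathcal T$ is discrete. It consists of the radial Dirichlet eigenvalues of the annulus with radii $a,1$ if $a>0$, of the unit disc if $a=0$, and of the two discs with radii $|a|,1$ if $a<0$.

Put $\lambda_1=\min\mathcal T$ and $E_1=\pi^2/(1-a)^2$. For $a\le0$ we have $\lambda_1=j^2$, where $j=2.4048\ldots$ is the first zero of the Bessel function $J_0$.

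### Previous results

The main theorem of Krejčiřík and Tiedra de Aldecoa [KT, Theorem 1] is that (D) implies
$$\sigma_{\rm ess}(H)=[\lambda_1,\infty). \tag{1}$$
Their Theorem 2 asserts that discrete eigenvalues exist whenever $a\le0$. They ask whether such eigenvalues can exist for $a>0$, and conjecture that there are none for strips far enough from the axis. They leave the nature of the essential spectrum open, noting that the choice of a conjugate operator is not clear. The accumulation of discrete eigenvalues is part of Open Problem 5.7 of Krejčiřík and Zahradová [KZ].

To my knowledge these questions have remained open. Mourre theory is available for asymptotically flat guides [KT04] and for tubes with asymptotically constant twisting [BKR]. Verri [V] and Amorim–Verri [AV] study eigenvalues in a different regime, in which the width tends to zero while the twisting grows.

### New results

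We first strengthen (1). Consider the condition
$$\theta\text{ is }C^4\text{ and }\ |\theta|^{k-1}|\theta^{(k)}|\le C|\theta'|^k\quad(k=2,3,4)\quad\text{for large }|s|. \tag{R}$$
It holds, for example, if $\beta$ eventually equals $\log\log|s|$, $|s|^\alpha$, $e^{|s|^\alpha}$ or $e^{e^{|s|}}$, where $\alpha>0$.

**Theorem 1.** *Assume (D) and (R). For every $I$,*
$$\sigma_{\rm ac}(H)=[\lambda_1,\infty),\qquad\sigma_{\rm sc}(H)=\varnothing .$$
*Eigenvalues outside $\mathcal T$ have finite multiplicity, and their finite accumulation points lie in $\mathcal T$. For the operator $A$ in (14) and $\nu>1/2$, the norm limits $\langle A\rangle^{-\nu}(H-\lambda\mp i0)^{-1}\langle A\rangle^{-\nu}$ exist locally uniformly in $\lambda\notin\mathcal T\cup\sigma_{\rm p}(H)$.*

Some hypothesis beyond (D) is necessary.

**Theorem 2.** *For every $I$ there is $\theta\in C^\infty(\mathbb R)$ satisfying (D) such that $\sigma_{\rm ac}(H)=\varnothing$.*

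The remaining results do not use (R). Let $N(\delta)$ be the number of eigenvalues below $\lambda_1-\delta$, with multiplicity. Put
$$a_*=1-\pi/j=-0.3063\ldots$$

**Theorem 3.** *Assume (D).*

1. *If $a\ge a_*$, the discrete spectrum is empty. Indeed,*
$$H-\lambda_1\ge\frac1{4t^2f^2}\quad(a\ge0),\qquad H-\lambda_1\ge\frac{E_1-\lambda_1}{f}\quad(a<0). \tag{2}$$
2. *If $-1<a<a_*$, then $N(0)<\infty$. For each such $a$, the number $N(0)$ is zero for some $\theta$ and arbitrarily large for others.*
3. *If $a=-1$, then $N(0)\ge1$.*

This proves the conjecture of [KT] in its optimal range. It also shows that **Theorem 2 of [KT], as stated in the arXiv version, is false for every $-1<a\le0$.** The trial function used there jumps at $t=0$, or violates the Dirichlet condition if $a=0$, so it is not in $\mathcal G$. Part 3 is the case in which their argument works, and is due to them.

**Theorem 4.** *Assume (D), let $a=-1$, and put $\gamma_c=\sqrt{2\lambda_1}=\sqrt2\,j$.*

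1. *If $\liminf_{|s|\to\infty}e^{-\gamma_c|s|}\int_s^{s+1}\beta<\infty$, then $N(0)=\infty$.*
2. *If, for large $|s|$, $\beta$ is locally absolutely continuous and $\operatorname{sgn}(s)\beta'/\beta\ge\gamma>\gamma_c$, then $N(0)<\infty$.*
3. *If $\beta\sim c|s|^\alpha$ with $c,\alpha>0$, then, as $\delta\downarrow0$,*
$$N(\delta)\sim\frac{\gamma_c}{\pi}\left(\frac{j^2|\log\delta|}{2c^2J_1(j)^2\,\delta}\right)^{1/(2\alpha)}\int_0^1\sqrt{1-x^{2\alpha}}\,dx .$$
4. *If $\beta\sim ce^{\gamma|s|}$ with $c,\gamma>0$, then $N(0)=\infty$ exactly when $\gamma\le\gamma_c$. For $\gamma<\gamma_c$,*
$$N(\delta)\sim\frac{\sqrt{\gamma_c^2-\gamma^2}}{2\pi\gamma}\,|\log\delta| .$$

We do not decide whether embedded eigenvalues actually occur under (R), nor which kind of singular spectrum occurs in Theorem 2.

## 2. Transverse estimates and proof of Theorem 3

Recall that $N(\delta)$ is the supremum of the dimensions of subspaces of $C_c^\infty(\mathbb R\times I)$ on which $h-\lambda_1+\delta$ is negative. Compactness of the Sobolev and trace embeddings gives the following fact.

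**(F)** For fixed $R$ and $C$, the form
$$\iint_{|s|<R}\big(f^{-1}|\Psi_s|^2+f|\Psi_t|^2-\lambda_1f|\Psi|^2\big)-C\int_{|s|=R}|\Psi|^2dt$$
is nonnegative on a subspace of finite codimension.

**Proof of Theorem 3(1).** As in [K], we discard the longitudinal energy. Fix $s$ and $\phi\in C_c^\infty(I)$. Primes denote $t$-derivatives.

Let $a\ge0$ and $y=\sqrt f\,\phi$. Then
$$\int f|\phi'|^2=\int|y'|^2+\int\frac{(\sqrt f)''}{\sqrt f}|y|^2,\qquad
\frac{(\sqrt f)''}{\sqrt f}=\frac{\beta^2(2-\beta^2t^2)}{4f^4}=-\frac1{4t^2}+\frac{1+4\beta^2t^2}{4t^2f^4}.$$
Since
$$\int\Big(|y'|^2-\frac{|y|^2}{4t^2}\Big)=\ell[t^{-1/2}y]\ge\lambda_1\int|y|^2,$$
the first inequality in (2) follows.

Let $a<0$ and extend $\phi$ by zero to $(-1,1)$. Taylor's formula gives
$$f(t)=1+\int_0^1(|t|-c)_+\,f''(c)\,dc,\qquad f''=\beta^2f^{-3}\ge0 .$$
A disc of radius $1-c$ has first Dirichlet eigenvalue at least $j^2$. Applying this on $(c,1)$ and on $(-1,-c)$ gives
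$$\int(|t|-c)_+\big(|\phi'|^2-j^2|\phi|^2\big)\,dt\ge0 .$$
Hence
$$\int f\big(|\phi'|^2-j^2|\phi|^2\big)\ge\int\big(|\phi'|^2-j^2|\phi|^2\big)\ge(E_1-j^2)\int|\phi|^2 .$$
This is the second inequality in (2). Finally, $E_1\ge j^2$ exactly when $a\ge a_*$. ∎

For the rest of this section and in Section 3, $a<0$ and $t$-integrals are over $(-1,1)$. Put
$$\psi(t)=J_0(jt),\qquad p=-\frac{\psi\psi'}t=\frac{j^2}2J_0(jt)\big(J_0(jt)+J_2(jt)\big).$$
Then $\frac{j^2}2\psi^2\le p\le C\psi$ and $p(0)=j^2/2$. Bessel's equation gives $(f\psi')'+j^2f\psi=-\psi'/(tf)$. Integration by parts therefore yields
$$Q[v]:=h[\psi v]-j^2\|\psi v\|^2=\int\Big(\int\frac{\psi^2|v_s|^2-p|v|^2}{f}\,dt+D[v]\Big)ds, \tag{3}$$
where $D[v]=\int f\psi^2|v_t|^2dt$.

Let $\Lambda=\int_0^1f^{-1}dt$. As $\beta\to\infty$ we have $\Lambda\sim\beta^{-1}\log\beta$ and
$$K:=\int\frac{\psi^2}f\,dt\sim2\Lambda,\qquad P:=\int\frac pf\,dt\sim j^2\Lambda,\qquad M:=\int\psi^2f\,dt\sim J_1(j)^2\beta. \tag{4}$$
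Also $P\ge\frac{j^2}2K$ and $K\le2$ for all $\beta$.

**Lemma 5.** *For $t_0\in(-1,1)$ there is $C$, independent of $\beta$, such that*
$$\psi(t)\,|v(t)-v(t_0)|^2\le C\Lambda D[v]\qquad(|t|<1).$$

*Proof.* By Cauchy–Schwarz, $|v(t)-v(t_0)|^2\le D[v]\,\big|\int_{t_0}^tf^{-1}\psi^{-2}\big|$. On $|t|\le\max(\frac12,|t_0|)$ the function $\psi$ is bounded below, so this part of the integral is at most $C\Lambda$. Elsewhere $f^{-1}\le2\Lambda$ and $\psi\asymp1-|t|$, so the remaining part is at most $C\Lambda/\psi(t)$. ∎

**Proof of Theorem 3(2).** If $\psi v\in C_c^\infty(\mathbb R\times I)$, then $v(s,a)=0$. Lemma 5 with $t_0=a$ gives
$$\int pf^{-1}|v|^2dt\le C\Lambda^2D[v].$$
So the $s$-integrand in (3) is nonnegative whenever $\beta(s)\ge\beta_0$, where $\beta_0$ depends only on $a$. By (D) and (F), $N(0)<\infty$. If $\beta\ge\beta_0$ everywhere, then $N(0)=0$.

If $\theta'=0$ on an interval of length $l$, Dirichlet bracketing gives $N(0)\ge n$ whenever $(n\pi/l)^2<j^2-E_1$. The right side is positive because $a<a_*$. ∎

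**Proof of Theorem 3(3).** For $a=-1$, compactly supported functions $v=v(s)$ are admissible, and
$$Q[v]\le\int K\big(|v'|^2-\omega^2|v|^2\big)ds,\qquad\omega=\gamma_c/2. \tag{5}$$
Take $v=\varphi(s/n)$, where $\varphi\in C_c^\infty$ equals $1$ near $0$. The right side is negative for large $n$. ∎

## 3. Proof of Theorem 4

**Part 1.** Suppose $N(0)<\infty$. Then the right side of (5) is nonnegative on $C_c^\infty(R,\infty)$ for some $R$. Otherwise there would be infinitely many negative trial functions with disjoint supports.

By Sturm's theory, $(Kv')'+\omega^2Kv=0$ has an eventually positive solution. The function $w=Kv'/v$ satisfies
$$w'=-w^2/K-\omega^2K .$$
If $w$ were negative somewhere, then $w'\le-w^2/2$ would force blow-up. Hence $w\ge0$, and $w'\le-2\omega w$ by the arithmetic–geometric mean inequality. Consequently
$$\omega^2\int_s^\infty K\le w(s)\le Ce^{-\gamma_cs}.$$
By (4), $K\beta\to\infty$, so Cauchy–Schwarz gives $\int_s^{s+1}K\cdot\int_s^{s+1}\beta\to\infty$. Thus $e^{-\gamma_cs}\int_s^{s+1}\beta\to\infty$. The same argument applies at the other end, which contradicts the hypothesis.

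**Part 2.** For $s>R$ with $R$ large, $-\partial_sf^{-1}\ge\gamma f^{-1}(1-f^{-2})$. Expanding $\int_R^\infty f^{-1}|v_s-\frac\gamma2v|^2ds\ge0$ gives
$$\int_R^\infty\frac{|v_s|^2}f\,ds\ge\frac{\gamma^2}4\int_R^\infty\frac{1-2f^{-2}}f|v|^2ds-\frac\gamma2|v(R,t)|^2 .$$
The same holds at the other end. By (3) and (F), it suffices to show that for large $\beta$
$$D[v]+\int\frac Wf|v|^2dt\ge0,\qquad W=\frac{\gamma^2}4\psi^2(1-2f^{-2})-p. \tag{6}$$
Here $|W|\le C\psi$. Since $\int f^{-3}dt\le2/\beta=o(\Lambda)$, (4) gives
$$\int Wf^{-1}dt=\big(\gamma^2/2-j^2+o(1)\big)\Lambda\ge c\Lambda,\qquad c>0.$$
Use $\big||v|^2-|v(0)|^2\big|\le\eta|v(0)|^2+C_\eta|v-v(0)|^2$ and Lemma 5. The left side of (6) is then at least
$$(c-C\eta)\Lambda|v(0)|^2+(1-C_\eta\Lambda^2)D[v].$$
This is nonnegative if we take first $\eta$ small and then $\beta$ large.

**Parts 3 and 4.** Let $b=c|s|^\alpha$ or $b=ce^{\gamma|s|}$, and set $\gamma=0$ in the first case. Define
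$$\Lambda_b=\frac{\log b}b,\qquad U=\frac{J_1(j)^2b^2}{2\log b}.$$
We claim that for each $\eta>0$ and all sufficiently large $R$,
$$n_-(\delta)\le N(\delta)\le n_+(\delta)+C_R. \tag{7}$$
Here $C_R$ is independent of $\delta$, and $n_\pm$ is the negative index of the Dirichlet form
$$\int_{|s|>R}\Lambda_b\Big(|w'|^2-(\omega^2\pm\eta)|w|^2+\delta_\pm U|w|^2\Big)ds,\qquad\delta_-=\delta,\quad\delta_+=\min(\delta,1/b). \tag{8}$$

The lower bound in (7) follows from (3) and (4) with $v=w(s)$.

For the upper bound, let $f_b,K_b$ be $f,K$ with $b$ in place of $\beta$. Put
$$\nu=\frac{\psi^2}{f_bK_b},\qquad w(s)=\int\nu\,v\,dt .$$
Then $\int\nu\,dt=1$, and $|\nu_s|\le C\nu$ because $b'/b$ is bounded. Lemma 5 gives
$$|w-v(s,0)|^2\le\int\nu|v-v(s,0)|^2dt\le C\Lambda D[v],$$
and hence $\psi|v-w|^2\le C\Lambda D[v]$. Moreover $w'=\int\nu v_s\,dt+\int\nu_s(v-w)\,dt$, so
$$|w'|\le\Big(K_b^{-1}\int\psi^2f_b^{-1}|v_s|^2dt\Big)^{1/2}+C(\Lambda D[v])^{1/2}.$$
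Since $f/f_b\to1$ uniformly in $t$, we obtain, for any $\eta'>0$ and large $|s|$,
$$\begin{aligned}
\int\psi^2f^{-1}|v_s|^2dt&\ge2(1-\eta')\Lambda_b|w'|^2-C_{\eta'}\Lambda^2D[v],\\
\int pf^{-1}|v|^2dt&\le2(1+\eta')\omega^2\Lambda_b|w|^2+C_{\eta'}\Lambda^2D[v],\\
\delta_+\int\psi^2f|v|^2dt&\ge2(1-\eta')\delta_+\Lambda_bU|w|^2-C_{\eta'}\Lambda D[v].
\end{aligned}$$
The last line uses $\delta_+b\le1$. For large $R$, all errors are absorbed by the term $D[v]$ in (3). For small $\eta'$, the part of $Q[v]+\delta\|\psi v\|^2$ over $|s|>R$ therefore dominates a positive multiple of (8) with the upper sign. Now (F) and the two linear conditions $w(\pm R)=0$ give (7).

Substitute $y=\sqrt{\Lambda_b}\,w$ and note that $(\sqrt{\Lambda_b})''/\sqrt{\Lambda_b}\to\gamma^2/4$. Thus (7) remains true with (8) replaced by the forms of
$$-\frac{d^2}{ds^2}-(\mu\pm2\eta)+\delta_\pm U\quad\text{on }|s|>R,\qquad\mu=\frac{\gamma_c^2-\gamma^2}4 .$$
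If $\gamma>\gamma_c$, these operators are nonnegative for small $\eta$, so $N(0)<\infty$. If $\gamma\le\gamma_c$, Part 1 gives $N(0)=\infty$.

Let $\mu>0$ and define $S=S(\delta)$ by $\delta U(S)=\mu$. The potentials $\delta_\pm U$ increase with $|s|$. As $\delta\downarrow0$, we have $(\delta_\pm U)(Sx)\to\mu Y(x)$ for $x>0$, $x\neq1$. In Part 3, $Y=x^{2\alpha}$. In Part 4, $Y=0$ on $(0,1)$ and $Y=\infty$ on $(1,\infty)$.

Apply Dirichlet–Neumann bracketing on a fixed partition in $x=|s|/S$. Let $\delta\downarrow0$, refine the partition, and then let $\eta\downarrow0$. This gives
$$N(\delta)\sim\frac{2\sqrt\mu\,S}\pi\int_0^1\sqrt{1-Y(x)}\,dx .$$
Finally $b(S)^2\sim\mu|\log\delta|/(J_1(j)^2\delta)$, which yields both formulas. ∎

## 4. Proof of Theorem 1

### 4.1. The angle as a coordinate

Choose an increasing, locally bi-Lipschitz coordinate $u=u(s)$ with $du/ds=\beta$ for large $|s|$. Under (R), take $u=\operatorname{sgn}(s)|\theta(s)|$ there. The metric becomes $G=g^2du^2+dt^2$, with area element $dv=g\,du\,dt$, and
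$$g=\sqrt{\varepsilon(u)^2+t^2},\qquad\varepsilon=1/\beta\to0,\qquad\text{for }|u|\ge u_0 .$$
Everywhere $c|t|\le g\le C$, and $g$ is nondecreasing in $|t|$. Integrating from the boundary gives $g|\Psi|^2\le\int_Ig|\Psi_t|^2dt$, so
$$\int_{|t|<\tau}|\Psi|^2dv\le2\tau\,h[\Psi]. \tag{9}$$
In particular $H\ge1/2$.

Put $x=1-\log|t|$ and $\zeta_N=\min\{1,(N^{-1}\log x-1)_+\}$. This Lipschitz function equals $1$ near $t=0$, and its support shrinks to $\{0\}$ as $N\to\infty$. We have $|\zeta_N'|\le(N|t|x)^{-1}$, so the classical Hardy inequality in the variable $x$ gives
$$\int|\zeta_N'\phi|^2|t|\,dt\le4N^{-2}\ell[\phi],\qquad\phi\in H_0^1(I). \tag{10}$$
It follows that $H_0^1(I)$ lies in the domain of $\ell$.

*Remark on (1).* The Weyl sequence in [KT] uses the boundedness of $J_m(t)/t$, which fails for $0<m<1$. For $a\le0$ the inclusion $(\lambda_1,\infty)\subset\sigma(H)$ can be proved as follows.

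Given $\lambda>j^2$, choose $m>0$ with $J_m(\sqrt\lambda)=0$, and put $\phi=J_m(\sqrt\lambda\,t)1_{t>0}$. Let $\Psi=\varphi_n(u)e^{imu}(1-\zeta_N)\phi$, where $\varphi_n=n^{-1/2}\varphi(u/n-n)$ and $0\ne\varphi\in C_c^\infty$. For fixed $N$ and $n\to\infty$, Bessel's equation gives
$$h(F,\Psi)-\lambda\langle F,\Psi\rangle=\iint\varphi_ne^{imu}\zeta_N'\,(\bar F\phi'-\bar F_t\phi)\,t\,dt\,du+o(1)\|F\|_{\mathcal G}.$$
By (10) the integral is $O(N^{-1})\|F\|_{\mathcal G}$, while $\|\Psi\|\ge c>0$. So $H-\lambda:\mathcal G\to\mathcal G^*$ is not invertible.

### 4.2. Singular sequences

**Lemma 6.** *Let $\|\Psi_n\|=1$, $\Psi_n\rightharpoonup0$ and $(H-\lambda)\Psi_n\to0$. Let $e_n$ be the measure $(|\nabla\Psi_n|^2+|\Psi_n|^2)\,dv$.*

*(a) Suppose $\rho$ is bounded and, for each $\tau>0$, tends to $0$ as $|u|\to\infty$ uniformly on $|t|\ge\tau$. Then $\int|\rho|\,de_n\to0$.*

*(b) If $\lambda\notin\mathcal T$, then $\liminf\iint g^{-1}|\partial_u\Psi_n|^2du\,dt>0$.*

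*Proof.* (a) The measures $e_n$ have bounded mass, and $\Psi_n\to0$ in $L^2(|u|<R)$ by Rellich's theorem. We use the localisation identity
$$h[\zeta\Psi_n]=\operatorname{Re}\langle\zeta^2\Psi_n,H\Psi_n\rangle+\big\||\nabla\zeta|\Psi_n\big\|^2 .$$
With $\zeta=\zeta(u)$ compactly supported, it gives $e_n(|u|<R)\to0$ for every $R$.

Now take $\zeta=\zeta_N$. On $\operatorname{supp}\zeta_N'$ we have $g\le2|t|$ for large $|u|$. So (9) and (10) give $\lim_N\limsup_nh[\zeta_N\Psi_n]=0$. Hence $\lim_{\tau\to0}\limsup_ne_n(|t|<\tau)=0$, and (a) follows.

(b) Suppose the integral tends to $0$ along a subsequence. For real $\phi$ in the domain of $\ell$ put
$$p_n^\phi(u)=\int_I(\phi'\,\partial_t\Psi_n-\lambda\phi\Psi_n)|t|\,dt .$$
Then $\|p_n^\phi\|^2_{L^2(\mathbb R)}\le C\ell[\phi]$, uniformly in $n$.

Let first $\phi\in C_c^\infty(I\setminus\{0\})$. Then $p_n^\phi=\int\Psi_n\,(L-\lambda)\phi\,|t|\,dt$ is bounded in $H^1(\mathbb R)$, so $p_n^\phi(u)\phi(t)$ is bounded in $\mathcal G$. Pair this function with $(H-\lambda)\Psi_n$. The longitudinal term tends to $0$ by assumption. By (a), we may replace $g$ by $|t|$ in the other terms. What remains is $\|p_n^\phi\|^2\to0$. By density this holds for every $\phi$ in the domain of $\ell$.

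Take an orthonormal eigenbasis $L\phi_k=\lambda_k\phi_k$ and put $c_{nk}(u)=\int\phi_k\Psi_n|t|\,dt$. Then $p_n^{\phi_k}=(\lambda_k-\lambda)c_{nk}$, so $\|c_{nk}\|\to0$ for each $k$. Since $\sum_k\lambda_k\|c_{nk}\|^2\le C$, we get $\iint|\Psi_n|^2|t|\to0$. Together with (9), this contradicts $\|\Psi_n\|=1$. ∎

### 4.3. The conjugate operator

The natural candidate is the dilation field $u\partial_u$. However, its divergence can have a gradient of size $1/\varepsilon$ near the axis. We add a transverse component that makes the divergence constant there.

For $|u|\ge u_0$ put
$$r=\operatorname{arsinh}\frac t\varepsilon,\qquad\kappa=-\frac{u\varepsilon'}\varepsilon=\frac{\theta\theta''}{\theta'^2},\qquad D_1=u\partial_u,\qquad D_2=g\partial_t .$$
The functions $\kappa_k=\theta^{k-1}\theta^{(k)}/\theta'^k$ satisfy $D_1\kappa_k=(k-1)\kappa_k+\kappa_{k+1}-k\kappa_2\kappa_k$. So (R) implies that $\kappa$, $D_1\kappa$ and $D_1^2\kappa$ are bounded. Since $g=\varepsilon\cosh r$,
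$$D_1r=\kappa\tanh r,\quad D_2r=1,\quad D_1\log g=-\kappa\operatorname{sech}^2r,\quad D_2\log g=\tanh r. \tag{11}$$

Let $\chi(t)$ be smooth, equal to $1$ near $0$, and equal to $0$ near the nonzero endpoints of $I$. Let $\vartheta(u)$ be smooth, equal to $0$ for $|u|\le u_0+1$ and to $1$ for $|u|\ge u_0+2$. Define
$$X=\vartheta\,(D_1+qD_2),\qquad q=\chi\,\kappa\,r\operatorname{sech}^2r .$$
This $C^2$ field is tangent to the boundary, also when $a=0$. It is complete because $|Xu|\le|u|$.

Put $\rho=(1+|r|)\operatorname{sech}^2r$ for $|u|\ge u_0+2$ and $\rho=1$ elsewhere. This function satisfies the hypothesis of Lemma 6(a). For $|u|\geq u_0+2$, the orthonormal coframe $\omega^1=g\,du$, $\omega^2=dt$ satisfies
$$\mathcal L_X\omega^1=(1+\alpha_1)\omega^1,\qquad\mathcal L_X\omega^2=\alpha_2\omega^2+\alpha_3\omega^1, \tag{12}$$
where
$$\alpha_1=q\tanh r-\kappa\operatorname{sech}^2r,\qquad\alpha_2=D_2q+q\tanh r,\qquad\alpha_3=\frac{D_1q-\kappa q\operatorname{sech}^2r}u .$$
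By (11), each $\alpha_i$ and $X\alpha_i$ is $O(\rho)$. Furthermore,
$$\operatorname{div}X=1+\alpha_1+\alpha_2=1+\kappa\,(\chi-1+g\chi'r)\operatorname{sech}^2r. \tag{13}$$
The last term vanishes on a fixed neighbourhood of $t=0$. Outside that neighbourhood $g\ge c$, so $|\nabla F|\le C(|D_1F|+|D_2F|)$ for any $F$. Hence $\nabla\operatorname{div}X$ and $\nabla(X\operatorname{div}X)$ are $O(\rho)$.

On the compact transition region, $\operatorname{div}X$ equals $\vartheta$ times (13) plus $u\vartheta'$, and so is $C^2$. We conclude that the four tensors
$$\mathcal L_XG,\qquad\mathcal L_X^2G,\qquad d\operatorname{div}X,\qquad d(X\operatorname{div}X)$$
are bounded with respect to $G$ on the whole strip.

Let $\Phi_\tau$ be the flow of $X$ and $\mathcal J_\tau$ its Jacobian with respect to $dv$. The unitary group $U_\tau\Psi=\mathcal J_\tau^{1/2}\,\Psi\circ\Phi_\tau$ equals $e^{i\tau A}$, with self-adjoint generator
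$$A=-i\big(X+\tfrac12\operatorname{div}X\big). \tag{14}$$
A change of variables gives
$$h[U_\tau\Psi]=\int|d\Psi+\Psi\xi_\tau|^2_{G_\tau}\,dv,\qquad G_\tau=\Phi_{-\tau}^*G,\qquad\xi_\tau=\frac12\int_0^\tau\Phi_{-\sigma}^*(d\operatorname{div}X)\,d\sigma .$$
By Gronwall's lemma, $G_\tau\asymp G$ for $|\tau|\le1$. The first two $\tau$-derivatives of $G_\tau$ and $\xi_\tau$ are constant multiples of pullbacks of the four tensors above, so they are uniformly bounded.

Therefore $U_\tau\mathcal G=\mathcal G$, and $\tau\mapsto U_\tau^*HU_\tau\in\mathcal B(\mathcal G,\mathcal G^*)$ has a locally Lipschitz derivative. The same is then true of its inverse $U_\tau^*H^{-1}U_\tau$. Thus $H$ is of class $C^2(A)$. Differentiating at $\tau=0$ and using (12), we obtain
$$\Big|\langle\Psi,[H,iA]\Psi\rangle-2\iint g^{-1}|\Psi_u|^2du\,dt\Big|\le C\int\rho\,\big(|\nabla\Psi|^2+|\Psi|^2\big)dv. \tag{15}$$

### 4.4. The Mourre estimate

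Fix $\lambda\notin\mathcal T$ and an orthonormal basis $(F_k)$. Let $\Pi_n$ be the spectral projection of $H$ for $(\lambda-1/n,\lambda+1/n)$. For some $n$,
$$\langle\Psi,[H,iA]\Psi\rangle\ge\|\Psi\|^2/n\qquad\text{for all }\Psi\in\operatorname{Ran}\Pi_n\text{ orthogonal to }F_1,\dots,F_n .$$
Otherwise there would be a sequence as in Lemma 6 with $\limsup\langle\Psi_n,[H,iA]\Psi_n\rangle\le0$. This is impossible by (15) and that lemma.

The commutator is bounded on $\operatorname{Ran}\Pi_n$. Hence $\Pi_n[H,iA]\Pi_n\ge n^{-1}\Pi_n$ modulo an operator of finite rank.

We apply Mourre's theorem in the following form [ABG, Sections 7.2 and 7.4]. Let $H$ be semibounded and of class $C^2(A)$. Suppose that a positive commutator estimate of this kind, modulo a compact operator, holds near each point of an open set $O$. Then:

- the eigenvalues in $O$ have finite multiplicity and do not accumulate in $O$;
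- there is no singular continuous spectrum in $O$;
- the weighted resolvent limits in Theorem 1 exist locally uniformly on $O\setminus\sigma_{\rm p}(H)$.

Take $O=\mathbb R\setminus\mathcal T$. Since $\mathcal T$ is countable, $\sigma_{\rm sc}(H)=\varnothing$. The closure of $\sigma_{\rm p}(H)$ is countable too, so (1) gives $\sigma_{\rm ac}(H)=[\lambda_1,\infty)$. ∎

## 5. Proof of Theorem 2

We place long reflecting barriers along the strip, in the spirit of Simon and Spencer [SS]. Condition (D) forces the barriers to become weaker, so they must be tuned to the energy.

For a smooth function $\varepsilon:\mathbb R\to(0,1]$, let $H_\varepsilon$ be the Dirichlet Laplacian of the metric $(\varepsilon(u)^2+t^2)du^2+dt^2$ on $\mathbb R\times I$. Suppose that $\varepsilon\to0$ at infinity and that $\varepsilon$ has infinite integral on both half-lines. Then $s=\int_0^u\varepsilon$ and $\theta(s)=u$ define a smooth strip satisfying (D), and its Laplacian is $H_\varepsilon$.

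**Lemma 7.** *Fix $0<\varepsilon_0\le1/2$. For every real $E$ outside a countable set there is a smooth $\varepsilon:\mathbb R\to[\varepsilon_0/2,2\varepsilon_0]$, with bounded derivative, such that $E\notin\sigma(H_\varepsilon)$.*

*Proof.* Put $g_0=\sqrt{\varepsilon_0^2+t^2}$. The Fourier transform in $u$ decomposes $H_{\varepsilon_0}$ into the regular Sturm–Liouville operators
$$-g_0^{-1}\partial_tg_0\partial_t+m^2g_0^{-2}\quad\text{in }L^2(I,g_0\,dt).$$
Their eigenvalues $\mathcal E_k(m)$ are simple. These eigenvalues and the real normalised eigenfunctions $\phi_k(m)$ are analytic in $m^2$, and $d\mathcal E_k/d(m^2)\ge\min g_0^{-2}>0$. For $E>\mathcal E_k(0)$, let $m_k(E)>0$ solve $\mathcal E_k(m)=E$.

*Step 1: the exceptional energies.* Define
$$\Gamma_k(m)=\int g_0^{-1}\big(m^2g_0^{-2}\phi_k^2+\phi_k'^2-\mathcal E_k\phi_k^2\big)dt=\int\frac{2t^2-\varepsilon_0^2}{g_0^5}\,\phi_k^2\,dt .$$
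The second equality follows by testing the eigenvalue equation with $g_0^{-2}\phi_k$.

As $m\to\infty$, the min–max principle gives $\mathcal E_k(m)/m^2\to\min g_0^{-2}$. So the probability measure $\phi_k^2g_0\,dt$ concentrates at $|t|=1$, and $\Gamma_k(m)>0$ for large $m$. By analyticity, $\Gamma_k$ has at most countably many zeros.

Next consider a relation $\sum_{k\le n}c_km_k(E)=0$ with integer coefficients and $c_n\ne0$. It cannot hold identically on $(\mathcal E_n(0),\infty)$, because $m_n$ has a square-root singularity at $\mathcal E_n(0)$ while $m_1,\dots,m_{n-1}$ are analytic there. So it has at most countably many solutions.

Discarding a countable set, we may thus assume the following. The energy $E$ differs from every $\mathcal E_k(0)$. If $n$ is the number of $k$ with $\mathcal E_k(0)<E$, then $m_1,\dots,m_n$ are rationally independent and $\Gamma_k:=\Gamma_k(m_k)\ne0$. If $n=0$, take $\varepsilon=\varepsilon_0$.

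*Step 2: opening a gap.* For $n\ge1$ and small $\delta>0$ take
$$\varepsilon^2=\varepsilon_0^2+2\delta V,\qquad V(u)=2\sum_{k\le n}\cos(2m_ku).$$
Let $T_\delta:H_0^1\to H^{-1}$ be the operator given by the form of $H_\varepsilon-E$. Then $T_\delta=T_0+\delta B+O(\delta^2)$, where
$$B(\Phi,\Psi)=\iint Vg_0^{-1}\big(-g_0^{-2}\bar\Phi_u\Psi_u+\bar\Phi_t\Psi_t-E\bar\Phi\Psi\big)du\,dt .$$
Suppose $E\in\sigma(H_\varepsilon)$. Choose $\Psi$ with $\|\Psi\|_{H^1}=1$ and $\|T_\delta\Psi\|_{H^{-1}}\le\delta^2$. Then $T_0\Psi=O(\delta)$.

Let $\Pi$ be the projection onto the modes $\phi_k(\pm m_k+\xi)$ with $k\le n$ and $|\xi|<\delta^{2/3}$. On all other modes, $|\mathcal E_k(m)-E|\ge c\delta^{2/3}(1+\mathcal E_k(m))$. Hence $\|(1-\Pi)\Psi\|_{H^1}=O(\delta^{1/3})$.

Let $c_k^\pm(\xi)$ be the coefficients of $\Pi\Psi$. Multiplication by $V$ shifts frequencies by $\pm2m_l$. By rational independence, for small $\delta$ it connects the window at $m_k$ only with the window at $-m_k$. The corresponding matrix element of $B$ is $\Gamma_k+O(\xi)$. Testing $T_\delta\Psi$ against $\operatorname{Ran}\Pi$ therefore gives, in $L^2(d\xi)$,
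$$\begin{pmatrix}v_k\xi&\delta\Gamma_k\\ \delta\Gamma_k&-v_k\xi\end{pmatrix}\begin{pmatrix}c_k^+\\c_k^-\end{pmatrix}=O(\delta^{4/3}),\qquad v_k=\mathcal E_k'(m_k).$$
The square of this matrix is $v_k^2\xi^2+\delta^2\Gamma_k^2$ times the identity. So $\|\Pi\Psi\|_{H^1}=O(\delta^{1/3})$ as well. For small $\delta$ this contradicts $\|\Psi\|_{H^1}=1$. ∎

**Construction of the strip.** Apply Lemma 7 with $\varepsilon_0=1/n$, $n\ge2$. Resolvent sets are open. So finitely many profiles, each with a compact subset of its resolvent set, cover $[0,n]$ up to measure $2^{-n}$.

Enumerate all these pairs as $(\varepsilon_i,\Delta_i)$, $i\ge1$. Then $\sup\varepsilon_i\to0$ and $\Delta_i\cap\sigma(H_{\varepsilon_i})=\varnothing$. By the Borel–Cantelli lemma, almost every $E>0$ lies in infinitely many $\Delta_i$.

We choose lengths $L_i>3L_{i-1}+1$ inductively, with $L_0=0$ and $L_i\inf\varepsilon_i\ge1$. Set $\varepsilon=\varepsilon_1$ on $|u|\le3L_1$. For $i\ge2$ set
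$$\varepsilon=\varepsilon_i\quad\text{on }3L_{i-1}+1\le|u|\le3L_i,$$
and use smooth convex combinations in between. The resulting operator $H=H_\varepsilon$ comes from a smooth strip satisfying (D). Below, the positive constants $C_i,c_i$ do not depend on $L_i$ or on later choices.

Let $H^{(i)}$ be the Dirichlet restriction of $H$ to $|u|<3L_i$. By comparison with a flat rectangle, it has at most $C_iL_i$ eigenvalues below $1+\max\Delta_i$. Let $Z_i$ be their $L_i^{-2}$-neighbourhood. Then $|Z_i|\le C_i/L_i$.

Let $F$ be a unit vector supported in $|u|<L_i$. For $E\in\Delta_i$, let $z$ have real part $E$ and imaginary part $\eta_i=L_i^{-5}$, and put $\Psi=(H^{(i)}-z)^{-1}F$. Then $\|\Psi\|_{H^1}\le C_i/\eta_i$, and $(H_{\varepsilon_i}-z)\Psi=0$ on $L_i<|u|<3L_i$.

For integers $1\le k\le L_i-1$, let $y_k$ be the squared $H^1$ norm of $\Psi$ on $\Sigma_k=\{||u|-2L_i|<k\}$. Let $\chi_k(u)$ be a cutoff equal to $1$ on $\Sigma_k$ and to $0$ off $\Sigma_{k+1}$, with derivatives bounded independently of $k$. Then
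$$\chi_k\Psi=(H_{\varepsilon_i}-z)^{-1}[H_{\varepsilon_i},\chi_k]\Psi .$$
Since $\Delta_i$ is at positive distance from $\sigma(H_{\varepsilon_i})$, this gives $y_k\le C_i(y_{k+1}-y_k)$. Iterating,
$$y_1\le C_i\eta_i^{-2}e^{-2c_iL_i}.$$

Let $\chi(u)$ equal $1$ on $|u|\le2L_i$ and $0$ on $|u|\ge2L_i+1$. Then $(H-z)\chi\Psi=F+[H,\chi]\Psi$, so
$$\big|\langle F,(H-z)^{-1}F\rangle-\langle F,\Psi\rangle\big|\le C_i\eta_i^{-2}e^{-c_iL_i}.$$
For $E\in\Delta_i\setminus Z_i$, the spectral theorem gives $\operatorname{Im}\langle F,\Psi\rangle\le\eta_iL_i^4=1/L_i$. We can therefore choose $L_i$ so large that $|Z_i|\le2^{-i}$ and
$$\operatorname{Im}\langle F,(H-z)^{-1}F\rangle\le2^{-i}\qquad\text{for all such }F\text{ and all }E\in\Delta_i\setminus Z_i .$$

By the Borel–Cantelli lemma, almost every $E>0$ lies in infinitely many of the sets $\Delta_i\setminus Z_i$. Hence, for every $F$ of bounded support,
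$$\liminf_{\eta\downarrow0}\operatorname{Im}\langle F,(H-E-\mathrm i\eta)^{-1}F\rangle=0\qquad\text{for almost every }E .$$
The spectral measure of $F$ thus has no absolutely continuous part. Such $F$ are dense, so $\sigma_{\rm ac}(H)=\varnothing$. ∎
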